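\documentclass[12pt]{article}
\usepackage[left=80pt, right=80pt, top=60pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dt}{\operatorname{det}_4}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Existence of scattering resonances for Dirac operators with bounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
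\maketitle

\begin{abstract}
Given a Dirac operator in $\R^3$ with arbitrary mass and a nonzero, bounded, compactly supported electric potential $V$, we prove that there are infinitely many scattering resonances and that their counting function satisfies $\limsup_{r\to\infty}N(r)/r>0$. No smoothness, sign, symmetry, or nondegeneracy of $V$ is assumed. In the massless case we allow an arbitrary bounded, compactly supported magnetic potential as well, and we bound the upper limit from below by $4\pi^{-2}\int V^2$. We also treat purely magnetic fields. These results are relativistic counterparts of theorems of Smith--Zworski and S\'a Barreto for Schr\"odinger operators. The proof for positive mass rests on estimates of trace invariants that are uniform in their order, which show that a potential without resonances is real analytic.
\end{abstract}

\section{Introduction}

Scattering resonances are the poles of the meromorphically continued resolvent, and they take the place of eigenvalues for systems in which energy can escape to infinity. Since they solve a non-self-adjoint problem, the spectral theorem does not guarantee that there are any. Indeed, some complex-valued compactly supported potentials in $\R^3$ produce none \cite{C06}, and neither does an electric potential for the massless Dirac operator on the line, where it can be gauged away. The first question about a scattering model is therefore whether \textit{every} nontrivial perturbation creates infinitely many resonances. For Schr\"odinger operators in $\R^3$ with real, bounded, compactly supported potentials, the answer is affirmative by a theorem of Smith and Zworski \cite{SZ16}.

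This paper addresses the same question for the Dirac operator
\begin{align*}
H=H_0+Q,\qquad H_0=-i\alpha\cdot\nabla+m\beta,\qquad Q=V-\alpha\cdot A
\end{align*}
in $L^2(\R^3;\C^4)$. Here $m\ge0$, and $\alpha_1,\alpha_2,\alpha_3,\beta$ are anticommuting Hermitian $4\times4$ matrices with square $I$. Throughout the paper, \textit{$V:\R^3\to\R$ and $A:\R^3\to\R^3$ are bounded, measurable, and compactly supported}, and $B=\operatorname{curl}A$ in the sense of distributions.

The cut-off resolvent of $H$ continues meromorphically from $\Re\kappa>0$ to the curve
\begin{align*}
\Sigma=\{(z,\kappa)\in\C^2:\ z^2+\kappa^2=m^2\},
\end{align*}
which for $m=0$ we regard as the disjoint union of the lines $z=\pm i\kappa$. Let $N(r)$ be the number of poles with $|\kappa|\le r$, counted with multiplicity (see Definition \ref{def:res}). Our goal is the lower bound
\begin{align}\label{linear}
\limsup_{r\to\infty}\frac{N(r)}{r}>0,
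\end{align}
which implies that there are infinitely many distinct resonances.

\paragraph{Main results and their scope.}

Our first theorem settles the existence problem for electric potentials.

\begin{thm}\label{thm:electric}
Let $m\ge0$, $A=0$, and $V\neq0$. Then \eqref{linear} holds.
\end{thm}

For zero mass the bound is explicit and independent of the magnetic potential.

\begin{thm}\label{thm:massless}
Let $m=0$. Then, for all $V$ and $A$,
\begin{align*}
\limsup_{r\to\infty}\frac{N(r)}{r}\ge\frac{4}{\pi^2}\int_{\R^3}V(x)^2\,dx.
\end{align*}
\end{thm}

The next result assumes that
\begin{align}\label{Bcond}
\int_{\R^3}\frac{|\hat B(p)|^2}{|p|}\,dp<\infty,
\end{align}
which is true, for instance, when $B\in L^{3/2}(\R^3)$.

\begin{thm}\label{thm:dichotomy}
Let $m\ge0$ and assume \eqref{Bcond}. If \eqref{linear} fails, then $H$ has no resonances at all and
\begin{align}\label{balance}
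\norm{\nabla V}_2^2=\norm{B}_2^2+6m^2\norm{V}_2^2
\end{align}
as an equality in $[0,\infty]$.
\end{thm}

\begin{cor}\label{cor}
Assume \eqref{Bcond} and suppose that at least one of $m$, $V$, $B$ is zero. Then either \eqref{linear} holds, or $V=0$ and $B=0$. In the latter case $H$ has no resonances.
\end{cor}

When $m$, $V$, and $B$ are all nonzero, we do not exclude resonance-free operators satisfying \eqref{balance}. We also make no claim that the linear rate is optimal; by analogy with Schr\"odinger operators, one expects growth of order $r^3$ for typical potentials.

\paragraph{New ingredients of the method.}

The resonances correspond to the zeros of an entire function $F(\kappa)$ of finite order. Each zero in the left half-plane contributes a positive amount to $\Re F'/F$ on the positive half-line, a fact related to Wigner's causality bound \cite{Wigner}. We show that the electric potential contributes to $F'/F$ with a sign that a sparse set of zeros cannot reproduce. This gives Theorems \ref{thm:massless} and \ref{thm:dichotomy} without any information on the regularity of $V$.

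For Theorem \ref{thm:electric} it remains to exclude the absence of resonances. For Schr\"odinger operators this is done by means of the positive heat invariant $\int V^2$. The corresponding Dirac invariant $\norm{\nabla V}_2^2-6m^2\norm V_2^2$ is indefinite, so we use all invariants at once. The $j$th invariant consists of a multiple of $\norm{\nabla^jV}_2^2$, a quadratic term of lower order, and terms of higher degree in $V$. We bound the latter in Proposition \ref{prop:coeff} with explicit dependence on $j$, and deduce that $V$ is real analytic if all invariants vanish. The quadratic part is unusually small, because an electric potential does not scatter fast Dirac particles backward to leading order. The main technical task is to recover this cancellation in the terms of every degree.

\paragraph{Relation to earlier work.}

For Schr\"odinger operators with nonzero real $V\in C_c^\infty$, infinitely many resonances were found by Melrose \cite{Melrose} in dimension three and by S\'a Barreto and Zworski \cite{SaZ96} in all odd dimensions. Christiansen \cite{C99} obtained quantitative lower bounds, and S\'a Barreto \cite{Sa01} proved \eqref{linear}. Smith and Zworski \cite{SZ16} reached bounded potentials in $\R^3$ by showing that a complete expansion of the heat trace forces $V$ to be smooth. Our Lemmas \ref{lem:Phi}(ii) and \ref{lem:smooth} adapt that idea.

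For Dirac operators in $\R^3$, Kungsman and Melgaard \cite{KM17} proved an upper bound on the number of resonances and a Poisson formula for smooth compactly supported potentials. The closest predecessor of our results is the paper of Cheng and Melgaard \cite{CM21}. They combine the Poisson formula with asymptotics of the scattering phase to obtain infinitely many resonances for smooth potentials that satisfy additional hypotheses. Existence is also known in the semiclassical limit \cite{KM14}, and counting asymptotics are known for radial Dirac operators on the half-line \cite{IK15}. Resonances of bounded potentials on the surface $\Sigma$ are studied by Dumant \cite{D25,D26}.

Compared with the existence results for Dirac operators listed above, Theorem \ref{thm:electric}
\begin{enumerate}[(i)]
\item applies to every nonzero electric potential, with no small parameter and no symmetry;
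\item requires only boundedness in place of smoothness;
\item gives the quantitative bound \eqref{linear}.
\end{enumerate}

\section{Preliminaries}

We write $\norm\cdot$ for the operator norm, $\norm{\cdot}_p$ for the norm in $L^p(\R^3)$, $W^{j,2}$ for the Sobolev spaces, and $\Sc^p$ for the Schatten classes. The traces of operators and of matrices are denoted by $\Tr$ and $\tr$. The Fourier transform is normalized to be unitary, $D=-i\nabla$, and $\jb{x}=1+|x|$. Positive constants $c,C$ may depend on $m$ and $Q$ and change from line to line.

Let $\chi$ be the indicator function of a ball containing $\supp Q$. All choices of Dirac matrices are unitarily equivalent, so we may take $\alpha_1,\alpha_2,\alpha_3$ real and $\beta$ purely imaginary. A product of Dirac matrices has zero trace unless each of the four matrices occurs an even number of times.

\paragraph{Schatten classes and determinants.}

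We use the following facts from \cite[Chapters 3, 4, 9]{Simon}. For a matrix-valued function $a$,
\begin{align}\label{KSS}
\norm{\chi a(D)}_{\Sc^p}\le C\norm a_p\quad(p=2,4),\qquad
\norm{\chi a(D)\chi}_{\Sc^1}\le C\norm a_1,
\end{align}
where the second bound follows from the first by factoring $a$. For $E\in\Sc^1$ with singular values $s_j(E)$, we have $|\det(I+E)|\le\prod_j(1+s_j(E))$.

The regularized determinant $\dt(I+K)$ is holomorphic on $\Sc^4$, vanishes exactly when $I+K$ is not invertible, and is bounded by $\exp(C\norm K_{\Sc^4}^4)$. It satisfies
\begin{align}\label{det4}
\log\dt(I+K)=\sum_{n\ge4}\frac{(-1)^{n+1}}{n}\Tr K^n,\qquad
\frac{d}{ds}\log\dt(I+K_s)=-\Tr\big((I+K_s)^{-1}K_s^3K_s'\big)
\end{align}
for $\norm K<1$ and for invertible $I+K_s$, respectively.

\paragraph{Resonances.}

Let $G_\kappa(x)=e^{-\kappa|x|}/(4\pi|x|)$. For $(z,\kappa)\in\Sigma$, let $R_0(z,\kappa)$ be the convolution with $(H_0+z)G_\kappa$. Since $(H_0-z)(H_0+z)=-\Delta+\kappa^2$, we have $R_0(z,\kappa)=(H_0-z)^{-1}$ when $\Re\kappa>0$. Put
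\begin{align*}
K(z,\kappa)=QR_0(z,\kappa)\chi,\qquad
U=(H_0-i)^{-1},\qquad
T(z)=Q\sum_{j=0}^2(z-i)^jU^{j+1}\chi.
\end{align*}

\begin{lem}\label{lem:K}
The functions $K:\Sigma\to\Sc^4$ and $K-T:\Sigma\to\Sc^1$ are holomorphic. Their norms are at most $C\jb\kappa^C$ on the set $\Re\kappa\ge-m-1$.
\end{lem}

\begin{proof}
Choose $\theta\in C_c^\infty(\R^3)$ equal to $1$ near $\supp\chi-\supp\chi$, and let $R_\theta$ be the convolution with the integrable function $(H_0+z)(\theta G_\kappa)$. Then $K=QR_\theta\chi$ and $(H_0-z)R_\theta=I+\Psi$, where $\Psi$ is the convolution with $[-\Delta,\theta]G_\kappa\in C_c^\infty$. Hence $R_\theta=U(I+\Psi)+(z-i)UR_\theta$, and iteration gives
\begin{align*}
R_\theta=\sum_{j=0}^3(z-i)^jU^{j+1}(I+\Psi)+(z-i)^4U^4R_\theta.
\end{align*}
Thus the symbol of $R_\theta$ is $O(\jb q^{-1})$, and the symbol of $R_\theta-\sum_{j\le2}(z-i)^jU^{j+1}$ is $O(\jb q^{-4})$. These symbols are holomorphic on $\Sigma$. The implied constants are locally bounded on $\Sigma$ and polynomially bounded for $\Re\kappa\ge-m-1$. It remains to apply \eqref{KSS}.
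\end{proof}

For $\Re\kappa>0$ and $z\notin\R$, the resolvent identity yields
\begin{align}\label{resid}
(I+K)^{-1}=I-Q(H-z)^{-1}\chi,\qquad \chi(H-z)^{-1}\chi=\chi R_0\chi(I+K)^{-1}.
\end{align}
By the analytic Fredholm theorem, $\chi(H-z)^{-1}\chi$ continues meromorphically to $\Sigma$, and by \eqref{resid} it has the same poles as $(I+K)^{-1}$.

\begin{defn}\label{def:res}
A resonance is a pole in $\Sigma$ of the continuation of $\chi(H-z)^{-1}\chi$. Its multiplicity is the order of the zero of $\dt(I+K)$ at that point.
\end{defn}

A resonance with $\Re\kappa>0$ has real $z$, so that $\kappa\in(0,m]$. There are therefore finitely many of them, and none if $m=0$.

\paragraph{Entire functions with few zeros.}

\begin{lem}\label{lem:entire}
Let $F(\kappa)=a\kappa^\nu(1+h_1\kappa+\cdots)$, $a\ne0$, be an entire function of finite order with finitely many zeros in $\Re\kappa>0$. Let $N(r)$ count its zeros in $|\kappa|\le r$, and put $\eta=\limsup_{r\to\infty}N(r)/r$. Suppose that
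\begin{align*}
\Re\frac{F'(\kappa)}{F(\kappa)}=P(\kappa)+\gamma(\kappa)
\end{align*}
for large $\kappa>0$, where $P$ is an odd polynomial and $\gamma$ has a finite limit $\gamma_\infty$ at $+\infty$.
\begin{enumerate}[(i)]
\item If $F$ has no zeros in $\Re\kappa>0$, then $\frac\pi2\eta\ge\gamma_\infty-\Re h_1$.
\item If $\eta=0$, then $F$ has at most $\liminf_{\kappa\to+\infty}\kappa(\gamma(\kappa)-\gamma_\infty)$ zeros. If $F$ has no zeros, then $\gamma$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\eta<\infty$. The nonzero zeros $\kappa_j$ then satisfy $\sum|\kappa_j|^{-2}<\infty$. By Hadamard's theorem, there is a polynomial $h$ with $h(0)=h_1$ such that
\begin{align*}
\Re\frac{F'(\kappa)}{F(\kappa)}=\frac\nu\kappa+\Re h(\kappa)+\sum_jt_j(\kappa),\qquad
t_j(\kappa)=\Re\Big(\frac1{\kappa-\kappa_j}+\frac1{\kappa_j}\Big).
\end{align*}
For all but finitely many $j$ we have $b_j:=-\Re\kappa_j\ge0$, and hence $|\kappa-\kappa_j|^2\ge\kappa^2+|\kappa_j|^2$. Since $|t_j|\le\kappa|\kappa_j|^{-1}|\kappa-\kappa_j|^{-1}$, dominated convergence gives $\sum t_j=o(\kappa)$. The polynomial $\Re h-P$ is therefore constant. As $P(0)=0$,
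\begin{align}\label{gammasum}
\gamma(\kappa)=\frac\nu\kappa+\Re h_1+\sum_jt_j(\kappa).
\end{align}
Now write
\begin{align}\label{tj}
t_j(\kappa)=\frac{\kappa}{|\kappa-\kappa_j|^2}-b_j\Big(\frac1{|\kappa_j|^2}-\frac1{|\kappa-\kappa_j|^2}\Big).
\end{align}
If $b_j\ge0$, the expression in parentheses is nonnegative and increases to $|\kappa_j|^{-2}$. Moreover,
\begin{align*}
\limsup_{\kappa\to\infty}\sum_j\frac{\kappa}{|\kappa-\kappa_j|^2}
\le\limsup_{\kappa\to\infty}\int_0^\infty\frac{2\kappa rN(r)}{(\kappa^2+r^2)^2}\,dr\le\frac\pi2\eta.
\end{align*}
This proves (i).

If $\eta=0$, then \eqref{gammasum}, \eqref{tj}, and monotone convergence show that the series $\sum b_j|\kappa_j|^{-2}$ converges to $\Re h_1-\gamma_\infty$. Consequently,
\begin{align*}
\kappa(\gamma(\kappa)-\gamma_\infty)=\nu+\sum_j\Re\frac{\kappa}{\kappa-\kappa_j}.
\end{align*}
For large $\kappa$ all summands are positive, and each tends to $1$. Thus (ii) follows from Fatou's lemma.
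\end{proof}

\paragraph{Truncated exponential weights.}

For $\nu\in\N$ and $\sigma\in[0,1]$, denote
\begin{align}\label{weights}
w(x)=\sum_{k=0}^{2\nu}\frac{x^k}{k!}\quad(x\ge0),\qquad
\lambda_j=\frac{\sigma^{2j-14}}{(2j-14)!}\quad(8\le j\le\nu+7).
\end{align}

\begin{lem}\label{lem:w}
The following bounds hold with an absolute constant $C$.
\begin{enumerate}[(i)]
\item $w(x)\le3\sum_{k=0}^\nu x^{2k}/(2k)!$.
\item If $p_1+\dots+p_n=0$ in $\R^3$, $L=\sum|p_l|$, and $b\ge0$, then
$$w\big(\sigma(L/2+b)\big)\le e^{b}\prod_{l=1}^nw(\sigma|p_l|)^{1/2}.$$
\item If $a\ge2$ is an integer and $r\ge1$, then
$$\sum_{\substack{8\le j\le\nu+7\\ 2j+5\ge a}}\lambda_j\,r^{2j}(j/r)^a\le C^a\sigma^{a/11}r^{14}w(\sigma r).$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) By the inequality of arithmetic and geometric means, each odd term of $w$ is at most the sum of its two neighbors.

(ii) The function $w'/w=1-x^{2\nu}/((2\nu)!\,w)$ is decreasing and at most $1$. Hence $w(x+b)\le e^bw(x)$, and $\log w$ is concave with $\log w(0)=0$. Let $L>0$. Since $|p_l|\le L/2$, concavity gives $\log w(\sigma|p_l|)\ge(2|p_l|/L)\log w(\sigma L/2)$. Summation over $l$ proves the claim.

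(iii) Put $k=2j-14\ge2$, so that $j\le4k$ and $a\le k+19\le11k$. If $k\ge a$, then $k!/(k-a)!\ge(k/e)^a$, and the summand is at most
$(4e\sigma)^ar^{14}(\sigma r)^{k-a}/(k-a)!$.
These terms add up to at most $(4e\sigma)^ar^{14}w(\sigma r)$. There are at most ten terms with $k<a$. For each of them, $r^{2j-a}\le r^{14}$, $\sigma^k\le\sigma^{a/11}$, and $j^a/k!\le(4e)^ak^{19}\le C^a$.
\end{proof}

\section{A determinant of finite order and its asymptotics}

In this section we modify $\dt(I+K)$ by a nonvanishing factor so that Lemma \ref{lem:entire} applies. The modification is a renormalized determinant of the kind used in quantum field theory (see, e.g., \cite{Seiler}). Let $\varphi(t)=t-t^2/2+t^3/3$. By Lemma \ref{lem:K} and telescoping, $\varphi(K)-\varphi(T)$ is holomorphic with values in $\Sc^1$. We define
\begin{align*}
d(z,\kappa)=\dt(I+K)\exp\Tr\big(\varphi(K)-\varphi(T)\big),\qquad
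F(\kappa)=d(z,\kappa)\,d(-z,\kappa).
\end{align*}

\paragraph{Zeros and growth.}

The operator $E=K(z,-\kappa)-K(z,\kappa)$ belongs to $\Sc^1$ by Lemma \ref{lem:K}. Since $G_{-\kappa}-G_\kappa=\sinh(\kappa|x|)/(2\pi|x|)$, its kernel is
\begin{align}\label{Ekernel}
\frac{\kappa}{8\pi^2}\,Q(x)\int_{\mathbb S^2}(-i\kappa\,\alpha\cdot\omega+m\beta+z)\,e^{\kappa\omega\cdot(x-y)}\,d\omega\;\chi(y).
\end{align}
The growth estimate below follows the usual singular value method (cf.\ \cite[Chapter 3]{DZ}).

\begin{prop}\label{prop:F}
The function $F$ is entire, of finite order, and has exactly $N(r)$ zeros in $|\kappa|\le r$. If $\Re\kappa>0$ and $z\notin\R$, then
\begin{align}\label{funceq}
d(z,-\kappa)=d(z,\kappa)\det\big(I+(I+K(z,\kappa))^{-1}E\big).
\end{align}
\end{prop}

\begin{proof}
The variable $\kappa$ is a local coordinate on $\Sigma$, except at the points $(0,\pm m)$ when $m>0$. Near these points $z$ is a local coordinate, $F$ is even in $z$, and $\kappa\mp m$ vanishes to second order in $z$. Hence $F$ is entire, and the order of its zero at $\kappa$ is the total multiplicity of the resonances lying over $\kappa$.

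Let $K_s=K(z,\kappa)+sE$. By \eqref{det4}, the logarithmic derivative in $s$ of the entire function $\dt(I+K_s)\exp\Tr(\varphi(K_s)-\varphi(T))$ equals
\begin{align*}
\Tr\big((I-K_s+K_s^2-(I+K_s)^{-1}K_s^3)E\big)=\Tr\big((I+K_s)^{-1}E\big).
\end{align*}
This is also the logarithmic derivative of $\det(I+s(I+K_0)^{-1}E)$, and \eqref{funceq} follows.

Lemma \ref{lem:K} gives $|d|\le\exp(C\jb\kappa^C)$ for $\Re\kappa\ge-m-1$. It remains to bound $d(z,-\kappa)$ for $\Re\kappa\ge m+1$. There $|\Im z|\ge1$, because $(z-i\kappa)(z+i\kappa)=m^2$. Thus $\norm{(I+K)^{-1}}\le C$ by \eqref{resid}. If the exponential in \eqref{Ekernel} is replaced with its Taylor polynomial of degree $n$, we get an operator of rank at most $4(n+1)^3$ within distance $Ce^{C|\kappa|-n}$ of $E$. Therefore $s_j(E)\le C\exp(C|\kappa|-cj^{1/3})$, and the last factor in \eqref{funceq} is at most $\exp(C\jb\kappa^4)$ in modulus.
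\end{proof}

\paragraph{The quadratic term.}

For the rest of this section,
\begin{align}\label{realkappa}
\kappa>m+2\norm Q+1,\qquad z=i\sqrt{\kappa^2-m^2},\qquad K=K(z,\kappa).
\end{align}
The symbol of $(H_0-z)^{-1}$ has norm $(|q|^2+\kappa^2)^{-1/2}$. By \eqref{KSS},
\begin{align}\label{Kbounds}
\norm K\le\norm Q\kappa^{-1},\qquad\norm K_{\Sc^4}\le C\kappa^{-1/4},\qquad\norm{dK/d\kappa}_{\Sc^4}\le C\kappa^{-5/4}.
\end{align}
Complex conjugation commutes with $Q$ and anticommutes with $H_0-z$, and hence with $K$. So $\Tr K^n$ is real for even $n$ and purely imaginary for odd $n$. Taking adjoints shows that $\Tr K(-z,\kappa)^n=\overline{\Tr K^n}$. The odd powers therefore cancel in the sum over $\pm z$, which is a form of Furry's theorem, and
\begin{align}\label{Phi}
\Phi(\kappa):=\sum_\pm\log\dt(I+K(\pm z,\kappa))=-\sum_{n\ge4\text{ even}}\frac2n\Tr K^n.
\end{align}
From \eqref{det4} and \eqref{Kbounds} we obtain
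\begin{align}\label{Phibounds}
|\Tr K^n|\le C^n\kappa^{3-n},\qquad\Phi(\kappa)=O(\kappa^{-1}),\qquad\Phi'(\kappa)=O(\kappa^{-2}).
\end{align}

With the abbreviations $\tau=s(1-s)$ and $M=(\kappa^2+\tau|p|^2)^{1/2}$, we introduce the nonnegative functions
\begin{gather*}
I_V(\kappa)=\int|\hat V(p)|^2\int_0^1\frac{t^2|p|^2}{4\kappa^2+t^2|p|^2}\,dt\,dp,\qquad
I_m(\kappa)=\int\frac{2m^2|\hat V(p)|^2}{4\kappa^2+|p|^2}\,dp,\\
I_B(\kappa)=\int|\hat B(p)|^2\int_0^1\frac{\kappa\tau}{2M^3}\,ds\,dp.
\end{gather*}
Since $|\hat B(p)|\le|p||\hat A(p)|$, all three tend to $0$ as $\kappa\to\infty$ by dominated convergence. By monotone convergence,
\begin{align}\label{Ilimits}
\kappa^2I_V\to\tfrac1{12}\norm{\nabla V}_2^2,\qquad
\kappa^2I_m\to\tfrac12m^2\norm V_2^2,\qquad
\kappa^2I_B\to\tfrac1{12}\norm B_2^2
\end{align}
in $[0,\infty]$.

\begin{prop}\label{prop:gamma}
There is an odd polynomial $P$ such that $\Re F'/F=P+\gamma$ on the half-line \eqref{realkappa}, where
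\begin{align*}
\gamma=\frac2\pi\big(\norm V_2^2-I_V+I_m+I_B\big)+\Phi'.
\end{align*}
In particular, $\gamma_\infty=\frac2\pi\norm V_2^2$.
\end{prop}

\begin{proof}
Define $K_\Lambda,T_\Lambda\in\Sc^1$ by inserting the projection $1_{\{|D|\le\Lambda\}}$ after $Q$ in $Q(H_0-z)^{-1}\chi$ and in $T$. As $\Lambda\to\infty$, they converge in norm to $K$ and $T$. Since $K-T=(z-i)^3QU^3(H_0-z)^{-1}\chi$, we also have $K_\Lambda-T_\Lambda\to K-T$ in $\Sc^1$ by \eqref{KSS}. The convergence is locally uniform in $z\in\C\setminus\R$, so it passes to derivatives. The cancellation of odd powers applies to $K_\Lambda$ as well. Hence
\begin{align*}
\frac{F'}{F}-\Phi'=\lim_{\Lambda\to\infty}\frac{d}{d\kappa}\Big(-\frac12\sum_\pm\Tr K_\Lambda(\pm z)^2-\sum_\pm\Tr\varphi(T_\Lambda(\pm z))\Big).
\end{align*}
The second sum is a polynomial of degree at most $3$ in $z^2=m^2-\kappa^2$. It is thus enough to show that the derivative of the first term converges to $\frac2\pi(\norm V_2^2-I_V+I_m+I_B)$. This is the standard one-loop computation of vacuum polarization.

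Put $p=q-q'$, $v=\hat V(p)$, and $a=\hat A(p)$. Evaluating the matrix traces gives
\begin{gather*}
-\frac12\sum_\pm\Tr K_\Lambda(\pm z)^2=-\frac4{(2\pi)^3}\iint_{|q|,|q'|\le\Lambda}\frac{Z\,dq\,dq'}{(|q|^2+\kappa^2)(|q'|^2+\kappa^2)},\\
Z=|v|^2(q\cdot q'+2m^2-\kappa^2)+2\Re\big((a\cdot q')(\bar a\cdot q)\big)-|a|^2(q\cdot q'+\kappa^2).
\end{gather*}
Locally uniformly in $\kappa$, the $\kappa$-derivative of the integrand is bounded by a multiple of $(|v|^2+|a|^2)(\jb q^{-4}+\jb{q'}^{-4})$. We may therefore remove the cut-off after differentiating, and the resulting integrals converge absolutely.

Substitute $q=\xi+(1-s)p$ and $q'=\xi-sp$ in the Feynman parameter formula, so that the reciprocal of the denominator becomes $\int_0^1(|\xi|^2+M^2)^{-2}ds$. The average of $Z$ over the directions of $\xi$ is
\begin{align*}
|v|^2(|\xi|^2-M^2)-|a|^2\big(\tfrac13|\xi|^2+M^2\big)+2\big(m^2|v|^2+\tau|p\times a|^2\big).
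\end{align*}
We now use $\partial_\kappa=(\kappa/M)\partial_M$ together with
\begin{align*}
\int\partial_M\frac1{|\xi|^2+M^2}\,\frac{d\xi}{(2\pi)^3}=-\frac1{4\pi},\qquad
\int\frac1{(|\xi|^2+M^2)^2}\,\frac{d\xi}{(2\pi)^3}=\frac1{8\pi M}.
\end{align*}
After division by $(|\xi|^2+M^2)^2$, differentiation in $M$, and integration against $d\xi/(2\pi)^3$, the three summands yield
$$-\frac{|v|^2}{2\pi},\qquad 0,\qquad-\frac{m^2|v|^2+\tau|\hat B(p)|^2}{4\pi M^2}.$$
The required limit is thus
\begin{align*}
\frac2\pi\int\!\!\int_0^1\Big(\frac\kappa M|v|^2+\frac{\kappa}{2M^3}\big(m^2|v|^2+\tau|\hat B(p)|^2\big)\Big)\,ds\,dp.
\end{align*}
To conclude, we observe that
\begin{align*}
\int_0^1\frac\kappa M\,ds=\frac{2\kappa}{|p|}\arctan\frac{|p|}{2\kappa}=\int_0^1\frac{4\kappa^2\,dt}{4\kappa^2+t^2|p|^2},\qquad
\int_0^1\frac{\kappa\,ds}{2M^3}=\frac2{4\kappa^2+|p|^2}.
\end{align*}
\end{proof}

\paragraph{The terms of higher degree.}

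\begin{lem}\label{lem:Phi}
The following assertions hold as $\kappa\to\infty$.
\begin{enumerate}[(i)]
\item $\kappa\,\Phi(\kappa)\to0$.
\item Let $A=0$ and $V\in W^{j,2}$ for an integer $j\ge0$. For even $n\ge4$ there are numbers $t_{n,k}$, equal to zero when $n>2k+2$, such that
\begin{align*}
\Tr K^n&=\sum_{k=1}^jt_{n,k}\kappa^{1-2k}+O(\kappa^{-2j-1}),\\
\Phi(\kappa)&=-\sum_{k=1}^j\Big(\sum_{n\ge4\text{ even}}\frac2n\,t_{n,k}\Big)\kappa^{1-2k}+O(\kappa^{-2j-1}).
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
The convolution kernel of $(H_0-z)^{-1}$ is $\kappa^2g_\kappa(\kappa x)$, where
$$g_\kappa=\big(-i\alpha\cdot\nabla+\kappa^{-1}(m\beta+z)\big)G_1,\qquad\norm{g_\kappa(y)}\le C|y|^{-2}e^{-|y|/2}.$$
With $y_0=y_n=0$, rescaling gives
\begin{align}\label{position}
\Tr K^n=\kappa^{3-n}\iint\tr\prod_{l=1}^nQ(x+y_{l-1}/\kappa)\,g_\kappa(y_{l-1}-y_l)\,dx\,dy_1\cdots dy_{n-1}.
\end{align}
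The majorant of $g_\kappa$, multiplied by any polynomial, lies in $L^1\cap L^{4/3}$. By Young's inequality, the integral converges absolutely for $n\ge4$, even after multiplication by a polynomial in the $y_l$.

(i) By \eqref{Phibounds}, only $n=4$ matters. Dominated convergence in $y$ and continuity of translations in $L^4$ show that
\begin{align*}
\kappa\Tr K^4\to(2\pi)^{-3}\iint\tr\big(Q(x)(\alpha\cdot q-i)^{-1}\big)^4\,dq\,dx.
\end{align*}
Fix $x$ and put $f(q,\zeta)=\tr(Q(x)(\alpha\cdot q-\zeta)^{-1})^3$. This function is homogeneous of degree $-3$, so $\zeta\partial_\zeta f=-\operatorname{div}_q(qf)$. Consequently,
\begin{align*}
3\tr\big(Q(x)(\alpha\cdot q-\zeta)^{-1}\big)^4=\big(V(x)\partial_\zeta+A(x)\cdot\nabla_q\big)f=\operatorname{div}_q\big((A(x)-V(x)q/\zeta)f\big).
\end{align*}
For large $|q|$, $f$ is the sum of an odd function of $q$ of size $O(|q|^{-3})$ and a remainder $O(|q|^{-4})$. The flux through large spheres tends to zero, so the integral over $q$ vanishes.

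(ii) By \eqref{Phibounds}, the terms with $n\ge2j+4$ contribute $O(\kappa^{-2j-1})$ in total. It suffices to treat a fixed even $n$ and $j\ge1$. The integral in \eqref{position} equals $\int\Gamma(y/\kappa)k_\kappa(y)\,dy$, where
\begin{align*}
\Gamma(y)=\int\prod_{l=1}^nV(x+y_l)\,dx,\qquad k_\kappa(y)=\tr\prod_{l=1}^ng_\kappa(y_{l-1}-y_l).
\end{align*}
Every nonzero term of $k_\kappa$ contains an even number of gradients and an even number of factors $m\beta$, and hence an even number of factors $z$. Thus $k_\kappa$ is even in $y$ and is a polynomial in $\kappa^{-2}$.

We claim that the derivatives of $\Gamma$ of order at most $2j$ are bounded. For smooth $V$, at most one factor in such a derivative is differentiated more than $j$ times. Integration by parts then produces a sum of integrals $\int\prod_l\partial^{\mu_l}V(x+y_l)\,dx$ with $|\mu_l|\le j$ and $\sum|\mu_l|\le2j$. These are controlled by H\"older's inequality on a bounded set and the Gagliardo--Nirenberg inequality \cite{Nirenberg}
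$$\norm{\partial^\mu V}_{2j/|\mu|}\le C_j\norm V_\infty^{1-|\mu|/j}\norm V_{W^{j,2}}^{|\mu|/j}\qquad(|\mu|\le j).$$
The claim for general $V$ follows by mollification. Finally, replace $\Gamma(y/\kappa)$ with its Taylor polynomial of degree $2j-1$, at the cost of $O(|y|^{2j}\kappa^{-2j})$. The odd terms integrate to zero, which proves (ii).
\end{proof}

\section{Estimating trace invariants uniformly in their order}

In this section we bound the coefficients $t_{n,j}$ with explicit dependence on both indices. All constants are independent of $n$, $j$, and the momenta, unless indicated by a subscript.

Let $n\ge4$ and let $p_1,\dots,p_n\in\R^3$ have sum zero. They are the edges of a closed polygon with vertices $P_1,\dots,P_n=P_0$, where $P_{l-1}-P_l=p_l$. Put $h_l=\alpha\cdot P_l+m\beta$ and
\begin{align}\label{J}
J(z)=\int_{\R^3}\tr\prod_{l=1}^n(\alpha\cdot q+h_l-z)^{-1}\,dq\qquad(\Im z>0).
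\end{align}
This integral does not change when the polygon is translated. Let $L=\sum|p_l|$ be the perimeter, and let $\ell$ be the total length that remains after two longest edges are deleted. We denote
\begin{align*}
R=L/4+2m+1,\qquad r=2(R+m)=L/2+6m+2,\qquad\rho=2\ell+3m+1.
\end{align*}

\paragraph{Positioning the polygon.}

The next lemma refines the classical fact that a closed curve of length $L$ fits in a ball of radius $L/4$.

\begin{lem}\label{lem:polygon}
After a translation of the polygon, there are a unit vector $e$ and signs $\epsilon_l\in\{+,-\}$ such that
$$\norm{h_l}\le R,\qquad\norm{h_l-\epsilon_lR\,\alpha\cdot e}\le\rho\qquad(l=1,\dots,n).$$
The indices of each sign form a nonempty cyclic interval.
\end{lem}

\begin{proof}
Let $X,X'$ be the endpoints of a longest edge, and write $X-X'=be$ with $b\ge0$ and $|e|=1$. Then $(L-\ell)/2\le b\le L/2$. Starting from $X$ along this edge, travel a distance $L/2$ on the polygon to reach a point $Y$. Then $|Y-X'|\le\ell/2$. Place the origin at $(X+Y)/2$. Every vertex satisfies $|P_l|\le\frac12(|P_l-X|+|P_l-Y|)\le L/4$, which gives the first bound.

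We have $X=\frac b2e+\frac12(X'-Y)$ and $X'=-\frac b2e+\frac12(X'-Y)$. Hence $X$ and $X'$ lie within $\ell/2$ of $\frac L4e$ and $-\frac L4e$, respectively. Deleting this edge and a longest remaining edge leaves two paths of total length $\ell$. Assign $+$ to the vertices of the path containing $X$, and $-$ to the others. Then $|P_l-\epsilon_l\frac L4e|\le2\ell$, which gives the second bound.
\end{proof}

\paragraph{Analytic continuation of the loop integral.}

Given $z\notin[-R,R]$, call $\omega\ne0$ \textit{admissible} if $\Im((z-t)/\omega)>0$ for all $t\in[-R,R]$. The admissible numbers form a nonempty open convex cone. For such $\omega$ the matrix $(z-h_l)/\omega$ has positive imaginary part, so that
\begin{align}\label{Gl}
G_l=(\omega\,\alpha\cdot q+h_l-z)^{-1}\quad\text{satisfies}\quad
\norm{G_l}\le\Big(|\omega|\min_{|t|\le R}\Im\frac{z-t}\omega\Big)^{-1}.
\end{align}
(In this section, $G$ with a subscript always denotes a matrix.) The integral
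\begin{align}\label{Jomega}
\omega^3\int_{\R^3}\tr(G_1\cdots G_n)\,dq
\end{align}
is holomorphic in $(z,\omega)$ and invariant under positive dilations of $\omega$. It is therefore independent of $\omega$, and it continues $J$ holomorphically to $\C\setminus[-R,R]$. For $|z|\ge2R$, the choice $\omega=-iz/|z|$ gives $\norm{G_l}\le2(|q|^2+|z|^2)^{-1/2}$, whence
\begin{align}\label{Jinfty}
|J(z)|\le C^n|z|^{3-n}\qquad(|z|\ge2R).
\end{align}

The next estimate contains the cancellation described in the introduction. Its essential feature is that no power of $R$ appears on the right-hand side.

\begin{lem}\label{lem:loop}
Let $0<\delta\le R$, let $z$ lie on the boundary of the square with vertices $\pm(R+\delta)$ and $\pm i(R+\delta)$, and put $\Delta=\min_\pm|z\mp R|$. Then
\begin{align*}
|J(z)|\le C^n(1+\rho/\Delta)^5\Delta^{3-n}.
\end{align*}
\end{lem}

\begin{proof}
The conclusions of Lemma \ref{lem:polygon} are preserved when all $h_l$ change sign or their order is reversed. Using $z\mapsto-z$ and adjoints in \eqref{Jomega}, we may therefore assume that $z$ lies in the closed first quadrant. Then $\Delta=|z-R|\le3R$ and $0\le\arg(z-R)\le3\pi/4$. We take $\omega=e^{-i\pi/8}$, for which \eqref{Gl} gives
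\begin{align}\label{crude}
\norm{G_l}\le C/\Delta.
\end{align}
For $|q|\ge4R$ we have $\norm{G_l}\le4/|q|$, so this region contributes at most $C^n\Delta^{3-n}$. If $\Delta\ge R/10$, the same holds for $|q|\le4R$ by \eqref{crude}. From now on, let $\Delta<R/10$ and $|q|\le4R$, and denote
$$W=\Delta+|q\cdot e|+|q|^2/R.$$

\textit{Step 1: two model resolvents.} Let $\Pi_\pm=\frac12(I\pm\alpha\cdot e)$ and $X=\omega\,\alpha\cdot q+z-R$. Then
\begin{gather*}
G_\pm:=(\omega\,\alpha\cdot q\pm R\,\alpha\cdot e-z)^{-1}=N_\pm/D_\pm,\\
N_\pm=2R\,\Pi_\pm+X,\qquad D_\pm=\omega^2|q|^2\pm2\omega R\,q\cdot e+R^2-z^2.
\end{gather*}
Since $0\le\arg(z+R)\le\pi/16$, the argument of $(z^2-R^2)/\omega$ lies in $[\pi/8,15\pi/16]$. It follows that
$$|D_\pm|\ge-\Im(D_\pm/\omega)\ge c(|q|^2+R\Delta).$$
Together with $|D_\pm|\ge2R|q\cdot e|-C(|q|^2+R\Delta)$, this yields $|D_\pm|\ge cRW$.

We have $\norm X\le C\sqrt{RW}\le CR$, as well as
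$$\Pi_+\Pi_-=0,\qquad\Pi_\pm X\Pi_\pm=(\pm\omega\,q\cdot e+z-R)\Pi_\pm.$$
Expanding the products gives $\norm{N_\pm N_\mp}\le CR\sqrt{RW}$ and $\norm{N_\pm N_\mp N_\pm}\le CR^2W$. Thus
\begin{align}\label{model}
\norm{G_\pm}\le\frac CW,\qquad\norm{G_\pm G_\mp}\le\frac{C}{R^{1/2}W^{3/2}},\qquad\norm{G_\pm G_\mp G_\pm}\le\frac C{RW^2}.
\end{align}

\textit{Step 2: comparison with the model.} Write $\epsilon=\epsilon_l$, $E_l=h_l-\epsilon R\,\alpha\cdot e$, and $\vartheta=1+\rho/\Delta$. The resolvent identity gives
\begin{align}\label{compare}
G_l=(I-G_lE_l)G_\epsilon=G_\epsilon(I-E_lG_l)=G_\epsilon-G_\epsilon(E_l-E_lG_lE_l)G_\epsilon.
\end{align}
By \eqref{crude}, the three expressions in parentheses have norms at most $C\vartheta$, $C\vartheta$, and $C\vartheta^2\Delta$.

Suppose that each sign occurs at least twice. Then the cyclic product $G_1\cdots G_n$ contains two disjoint pairs of neighbors with opposite signs. By \eqref{model} and \eqref{compare}, the product of each pair has norm at most $C\vartheta^2R^{-1/2}W^{-3/2}$.

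Suppose instead that one sign occurs only at the index $l$. We apply the first, third, and second expressions in \eqref{compare} to $G_{l-1}$, $G_l$, and $G_{l+1}$, respectively, and get
$$\norm{G_{l-1}G_lG_{l+1}}\le C\vartheta^2\Big(\frac1{RW^2}+\frac{\vartheta^2\Delta}{RW^3}\Big)\le\frac{C\vartheta^4}{RW^2}.$$
A fourth factor has norm at most $C\vartheta/W$.

In both cases we bound the remaining $n-4$ factors by \eqref{crude} and obtain
$$|\tr(G_1\cdots G_n)|\le C^n\vartheta^5\Delta^{4-n}R^{-1}W^{-3}.$$
The lemma follows, since cylindrical coordinates about $e$ give
$$\int_{\R^3}\frac{dq}{RW^3}\le\pi\int_\R\int_0^\infty\frac{du\,ds}{(\Delta+|s|+u)^3}=\frac\pi\Delta.$$
\end{proof}

\paragraph{Bounds for the coefficients.}

Below, $\int_*$ denotes integration over $p_1,\dots,p_{n-1}$ with $p_n=-p_1-\dots-p_{n-1}$.

\begin{prop}\label{prop:coeff}
Let $A=0$ and $V\in C_c^\infty(\R^3)$. For all even $n\ge4$ and all $j\ge1$,
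\begin{align*}
j^24^j|t_{n,j}|\le C^n\int_*\rho^5\,r^{2j}\big((j/r)^{n-2}+(j/r)^{n+3}\big)\prod_{l=1}^n|\hat V(p_l)|.
\end{align*}
\end{prop}

\begin{proof}
The function $\kappa(z)=-iz\sqrt{1-m^2/z^2}$ is holomorphic outside $[-m,m]$. Near infinity it has the inverse $z(\kappa)=i\kappa\sqrt{1-m^2/\kappa^2}$, which agrees with \eqref{realkappa}. By \eqref{Jinfty}, there is a Laurent expansion
$$J(z(\kappa))=\sum_{k\ge1}c_k\kappa^{-k}\qquad(|\kappa|\ge3R),$$
whose sum is bounded by $C^n$. For real $\kappa\ge m+1$, the bound $|J(z(\kappa))|\le C^n$ holds for all momenta, by \eqref{J} and H\"older's inequality. Cauchy's estimates then show that, for all such $\kappa$, truncating the series after $k$ terms produces an error of at most $C_{n,k}(R/\kappa)^{k+1}$. In the Fourier representation,
$$\Tr K^n=(2\pi)^{-3n/2}\int_*J(z(\kappa))\prod_{l=1}^n\hat V(p_l).$$
Since $\hat V$ decays rapidly, we conclude that
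\begin{align}\label{tnj}
t_{n,j}=(2\pi)^{-3n/2}\int_*c_{2j-1}\prod_{l=1}^n\hat V(p_l).
\end{align}

We compute
$$c_k=\frac1{2\pi i}\oint\kappa(z)^{k-1}\kappa'(z)J(z)\,dz$$
along the square of Lemma \ref{lem:loop} with $\delta=R/k$. On this contour $\Delta\ge\delta/\sqrt2$ and $|z|\ge\sqrt2\,m$, so $|\kappa'(z)|=|z/\kappa(z)|\le\sqrt2$. If a side is parametrized linearly by $t\in[0,1]$, then $|z|\le(R+\delta)(1-t(1-t))$. Since $R\ge2m$,
$$|\kappa(z)|^{k-1}\le(|z|+m)^{k-1}\le C(R+m)^{k-1}e^{-2kt(1-t)/3}.$$
The integral of the last exponential over $[0,1]$ is at most $C/k$, and each side has length at most $CR$. Lemma \ref{lem:loop} and the inequality $R\ge r/3$ now give
$$2^k|c_k|\le C^nr^{k-1}(k/r)^{n-4}(1+\rho k/r)^5.$$
It remains to insert this bound, with $k=2j-1$, into \eqref{tnj} and to use $\rho\ge1$.
\end{proof}

\section{Proof of the main results in the electromagnetic case}

By Propositions \ref{prop:F} and \ref{prop:gamma}, the function $F$ satisfies the hypotheses of Lemma \ref{lem:entire}. The two parts of that lemma lead to Theorems \ref{thm:massless} and \ref{thm:dichotomy}.

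\begin{proof}[Proof of Theorem \ref{thm:massless}]
Since $m=0$, the function $F$ has no zeros in $\Re\kappa>0$. In view of Lemma \ref{lem:entire}(i) and $\gamma_\infty=\frac2\pi\norm V_2^2$, it suffices to show that $h_1\le0$.

Let $\Xi$ be the nonnegative rank four operator with kernel $\chi(x)\chi(y)I$, and let $\Pi$ be the orthogonal projection onto $\ker H$. On each line $z=\pm i\kappa$, the operator $E$ is holomorphic with values in $\Sc^1$. Reading off its Taylor coefficients from \eqref{Ekernel}, we find
$$E=\frac{z\kappa}{2\pi}\,Q\,\Xi+O(\kappa^3)\quad\text{in }\Sc^1.$$
Let $\kappa\downarrow0$. By the spectral theorem, $-z(H-z)^{-1}\to\Pi$ strongly. Hence \eqref{resid} shows that $z(I+K)^{-1}$ stays bounded and converges strongly to $Q\Pi\chi$. As $\Xi$ has finite rank,
$$(I+K)^{-1}E=\frac\kappa{2\pi}\,Q\Pi Q\,\Xi+o(\kappa)\quad\text{in }\Sc^1.$$
Multiplying the identities \eqref{funceq} for $z=\pm i\kappa$, we obtain
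$$\frac{F(-\kappa)}{F(\kappa)}=1+\frac\kappa\pi\Tr(Q\Pi Q\,\Xi)+o(\kappa).$$
The left-hand side equals $(-1)^\nu(1-2h_1\kappa+O(\kappa^2))$. Therefore $h_1=-\frac1{2\pi}\Tr(Q\Pi Q\,\Xi)$. This is nonpositive, because $Q\Pi Q$ and $\Xi$ are nonnegative operators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
We have
$$\frac{\kappa^2\tau}{M^3}\le\frac\tau M\le\frac1{|p|},\qquad\frac{\kappa\tau}{M^3}=-\partial_\kappa\frac\tau M.$$
By \eqref{Bcond}, it follows that $\kappa I_B(\kappa)\to0$ and that $I_B$ is integrable at infinity. Since $I_V\ge0$ and $I_m,\Phi'=O(\kappa^{-2})$, Proposition \ref{prop:gamma} yields
$$\limsup_{\kappa\to\infty}\kappa(\gamma(\kappa)-\gamma_\infty)\le0.$$
If \eqref{linear} fails, Lemma \ref{lem:entire}(ii) shows that $F$ has no zeros and that $\gamma\equiv\gamma_\infty$. Thus $H$ has no resonances and $\Phi'=\frac2\pi(I_V-I_m-I_B)$. In particular, $I_V$ is integrable at infinity, and
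\begin{align}\label{master}
\int_\kappa^\infty I_V=\int_\kappa^\infty(I_m+I_B)-\frac\pi2\Phi(\kappa)
\end{align}
for large $\kappa$. We multiply \eqref{master} by $\kappa$ and let $\kappa\to\infty$. By \eqref{Ilimits} and Lemma \ref{lem:Phi}(i), this gives \eqref{balance}.
\end{proof}

\section{Proof of the main result in the electric case}

Until the end of the proof of Theorem \ref{thm:electric}, we assume that $A=0$ and that \eqref{linear} fails. Then \eqref{master} holds with $I_B=0$. We show first that $V$ is smooth and then that it is analytic. Denote
$$M_j=\int|p|^{2j}|\hat V(p)|^2\,dp.$$

\begin{lem}\label{lem:smooth}
The potential $V$ is smooth, and there is $C$ such that, for all $j\ge1$,
\begin{align}\label{recursion}
M_j\le Cj^2\Big(M_{j-1}+4^j\sum_{\substack{4\le n\le2j+2\\ n\text{ even}}}|t_{n,j}|\Big).
\end{align}
\end{lem}

\begin{proof}
Suppose that $V\in W^{j,2}$, which is true for $j=0$. With $u=t^2|p|^2/(4\kappa^2)$, finite geometric sums give
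\begin{align*}
I_V&=\sum_{k=1}^j\frac{(-1)^{k-1}M_k}{4^k(2k+1)}\,\kappa^{-2k}+(-1)^jY_j,\qquad
Y_j=\int|\hat V(p)|^2\int_0^1\frac{u^{j+1}}{1+u}\,dt\,dp,\\
I_m&=\sum_{k=1}^j\frac{(-1)^{k-1}2m^2M_{k-1}}{4^k}\,\kappa^{-2k}+O(\kappa^{-2j-2}).
\end{align*}
By \eqref{master} and Lemma \ref{lem:Phi}(ii), $\int_\kappa^\infty Y_j$ is a linear combination of $\kappa^{1-2k}$, $k=1,\dots,j$, up to an error $O(\kappa^{-2j-1})$. For $j\ge1$, dominated convergence gives $Y_j=o(\kappa^{-2j})$, so the linear combination vanishes. For $j=0$ it is empty. In either case,
$$\int_\kappa^\infty Y_j=O(\kappa^{-2j-1}).$$
On the other hand, $\kappa^{2j+2}Y_j(\kappa)$ increases to $M_{j+1}/(4^{j+1}(2j+3))$. Hence $M_{j+1}<\infty$, and $V$ is smooth by induction.

The vanishing of the coefficient of $\kappa^{1-2j}$ reads
\begin{align*}
\frac{(-1)^{j-1}}{4^j(2j-1)}\Big(\frac{M_j}{2j+1}-2m^2M_{j-1}\Big)=\sum_{n\ge4\text{ even}}\frac\pi n\,t_{n,j},
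\end{align*}
which implies \eqref{recursion}.
\end{proof}

The last step is a continuity argument with exponential Fourier weights, a device familiar from the regularity theory of nonlinear equations (see, e.g., \cite{FT}).

\begin{proof}[Proof of Theorem \ref{thm:electric}]
Fix $\nu\in\N$, let $w$ and $\lambda_j$ be given by \eqref{weights}, and define
$$f(p)=|\hat V(p)|\,w(\sigma|p|)^{1/2},\qquad S(\sigma)=\int\jb p^{14}f(p)^2\,dp\qquad(0\le\sigma\le1).$$
By Lemma \ref{lem:smooth}, $S$ is finite and continuous. All constants below are independent of $\nu$ and $\sigma$. Treating $|p|\le1$ and $|p|>1$ separately and using Lemma \ref{lem:w}(i), we get
\begin{align}\label{S1}
S(\sigma)\le C_0+C\sum_{j=8}^{\nu+7}\lambda_jM_j,
\end{align}
where $C_0>0$ depends only on $M_0$ and $M_7$.

We substitute \eqref{recursion} into \eqref{S1}. Lemma \ref{lem:w}(iii), with $a=2$ and $\jb p$ in place of $r$, gives
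\begin{align}\label{S2}
\sum_j\lambda_jj^2M_{j-1}\le C\sigma^{2/11}S(\sigma).
\end{align}
For even $n\ge4$, we combine Proposition \ref{prop:coeff} with Lemma \ref{lem:w}(iii) for $a=n-2$ and $a=n+3$. Both values are at most $2j+5$ when $n\le2j+2$. Applying also Lemma \ref{lem:w}(ii), we obtain
\begin{align}
\sum_{j:\,2j+2\ge n}\lambda_jj^24^j|t_{n,j}|
&\le C^n\sigma^{(n-2)/11}\int_*\rho^5r^{14}w(\sigma r)\prod_{l=1}^n|\hat V(p_l)|\nonumber\\
&\le C^n\sigma^{(n-2)/11}\int_*\rho^5r^{14}\prod_{l=1}^nf(p_l).\label{S3}
\end{align}
The last integrand is symmetric. At the cost of a factor $n^2$, we may restrict it to the region where $|p_1|\ge|p_2|\ge|p_l|$ for all $l\ge3$. There $L\le2n|p_2|$, since the momenta sum to zero. Hence
$$r^{14}\le Cn^{14}\jb{p_1}^7\jb{p_2}^7,\qquad\rho\le C\prod_{l\ge3}\jb{p_l}.$$
By the Cauchy--Schwarz inequality and $\jb\cdot^{-2}\in L^2(\R^3)$,
\begin{align}\label{S4}
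\int_*\rho^5r^{14}\prod_{l=1}^nf(p_l)\le C^n\norm{\jb\cdot^7f}_2^2\norm{\jb\cdot^5f}_1^{n-2}\le C^nS(\sigma)^{n/2}.
\end{align}
Collecting \eqref{recursion}--\eqref{S4}, we arrive at
\begin{align}\label{bootstrap}
S(\sigma)\le C_0+C\sigma^{2/11}S(\sigma)+\sum_{n\ge4}C^n\sigma^{(n-2)/11}S(\sigma)^{n/2}.
\end{align}

Choose $\sigma_0\in(0,1]$ so small that the right-hand side of \eqref{bootstrap}, with $S(\sigma)$ replaced by $2C_0$, is less than $2C_0$ for all $\sigma\le\sigma_0$. This choice does not depend on $\nu$. Then $S$ never takes the value $2C_0$ on $[0,\sigma_0]$. Since $S$ is continuous and $S(0)\le C_0$, we have $S(\sigma_0)<2C_0$. Letting $\nu\to\infty$ yields
$$\int|\hat V(p)|^2e^{\sigma_0|p|}\,dp\le2C_0.$$
Thus $V$ is real analytic on $\R^3$. As it has compact support, $V=0$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $m=0$ and $V\ne0$, then \eqref{linear} follows from Theorem \ref{thm:massless}. If $V=0$ and $B\ne0$, then \eqref{balance} is false, so \eqref{linear} follows from Theorem \ref{thm:dichotomy}.

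In the remaining cases $B=0$. Then $A=\nabla\phi$ for a real, compactly supported Lipschitz function $\phi$, and $H=e^{i\phi}(H_0+V)e^{-i\phi}$. The cut-off resolvents of $H$ and $H_0+V$ therefore have the same poles. If $V=0$, there are none. If $V\ne0$, there is at least one by Theorem \ref{thm:electric}, and Theorem \ref{thm:dichotomy} gives \eqref{linear}.
\end{proof}

\end{document}
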